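\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

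\begin{document}
\title{The generalized Harish-Chandra isomorphism for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Harish-Chandra image of $(V\otimes\UU\g)^{\g}$ for every finite-dimensional weight module $V$ over a finite-dimensional Kac--Moody superalgebra $\g$. This extends a theorem of Khoroshkin, Nazarov and Vinberg on reductive Lie algebras. The isotropic roots contribute explicit first-order difference equations. We solve the same problem for twisted adjoint actions, and for $\mathfrak q(n)$ we reduce it to rank one.
\end{abstract}

\maketitle

\section{Introduction}

For a reductive Lie algebra $\g$, the center is the trivial isotypic component of the adjoint action on $\UU\g$. The other components are recorded by the spaces $(V\otimes\UU\g)^\g$, which are free over the center by Kostant's separation theorem \cite{Ko}. Khoroshkin, Nazarov and Vinberg \cite{KNV} found the Harish-Chandra images of all these spaces, as the invariants of Zhelobenko's operators \cite{Z}. They also proved the corresponding restriction theorem, which generalizes those of Chevalley and Broer \cite{Br}. Their results have been applied to representations of Yangians \cite{KN} and to Kostant's Clifford algebra conjecture \cite{J}, and the restriction theorem has a quantum version \cite{Ba}.

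For Lie superalgebras, the case $V=\C$ is due to Sergeev \cite{S}, Kac \cite{K} and Gorelik \cite{G3}. It has been extended to supersymmetric spaces, still with scalar coefficients \cite{A,RSSS}. Much less is known for other $V$. For $\osp(1|2n)$ there is a separation theorem \cite{P,M1}, and the Parthasarathy--Ranga Rao--Varadarajan determinants are known \cite{GL}. Once $\g$ has isotropic roots, the adjoint action is not completely reducible and separation fails. In this setting Gorelik \cite{G2} computed the rank of $(V\otimes\UU\g)^\g$ over the center. To our knowledge, the problem of describing these spaces has remained open. We solve it here, with no semisimplicity assumption on the $\g$-module $V$.

\subsection{Invariants with coefficients}
Let $\g$ be one of the \emph{Kac--Moody} superalgebras
\[
\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \osp(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3)
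\]
over $\C$. Fix a Cartan subalgebra $\h$ and a nondegenerate even invariant form. Write $\Delta$ for the set of roots and $W$ for the Weyl group of $\g_\ev$. We regard $S(\h)$ as the ring of polynomials on $\h^*$, and define $h_\alpha\in\h$ by $h_\alpha(\lambda)=(\lambda,\alpha)$.

Let $V$ be a finite-dimensional $\g$-module on which $\h$ acts semisimply, and put $\ZZ(V):=(V\otimes\UU\g)^\g$. A base $\Sigma\subseteq\Delta$ gives a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ and a Weyl vector $\rho_\Sigma$. Let $HC_\Sigma$ be the projection of $V\otimes\UU\g$ onto $V\otimes\UU\h$ along $V\otimes(\n^-\UU\g+(\UU\g)\n^+)$. We study the map
\[
hc_\Sigma:\ZZ(V)\to V^\h\otimes S(\h),\qquad hc_\Sigma(z)(\lambda):=HC_\Sigma(z)(\lambda-\rho_\Sigma).
\]

To each root $\alpha$ with $\alpha/2\notin\Delta$ we attach a subspace $J_\alpha\subseteq V^\h\otimes S(\h)$.

Suppose first that $\alpha$ is non-isotropic. Then $\g_{\pm\alpha}$ generate a subalgebra $\fs_\alpha$, which is $\mathfrak{sl}(2)$ for even $\alpha$ and $\osp(1|2)$ for odd $\alpha$. It acts semisimply on $V$. Hence $V^\h=\bigoplus_{n\ge0}V_{\alpha,n}$, where $V_{\alpha,n}$ is the part of $V^\h$ in the sum of the simple $\fs_\alpha$-submodules of highest weight $n\alpha$. Put $t_\alpha:=2h_\alpha/(\alpha,\alpha)$ and
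\begin{equation}\label{eq p}
p_{\alpha,n}:=\begin{cases}
\displaystyle\prod_{1\le j\le n}(t_\alpha-j)&\text{if $\alpha$ is even},\\[3ex]
\displaystyle t_\alpha^{\epsilon}\prod_{1\le j\le n,\ j\text{ odd}}(t_\alpha-j)&\text{if $\alpha$ is odd},
\end{cases}
\end{equation}
where $\epsilon\in\{0,1\}$ is determined by $(-1)^\epsilon=(-1)^n$. With $s_\alpha$ the reflection in $\alpha$, set
\[
J_\alpha:=\bigoplus_{n\ge0}V_{\alpha,n}\otimes p_{\alpha,n}\,S(\h)^{s_\alpha}.
\]

Suppose next that $\alpha$ is isotropic. Choose $e_\alpha\in\g_\alpha$ and $f_\alpha\in\g_{-\alpha}$ with $[e_\alpha,f_\alpha]=h_\alpha$, and let them act on the first factor of $V\otimes S(\h)$. Then $J_\alpha$ consists of those $\varphi$ for which $e_\alpha\varphi$ and $f_\alpha\varphi$ are divisible by the polynomial $h_\alpha$, and
\begin{equation}\label{eq R}
R_\alpha\varphi:=\varphi+\frac{f_\alpha e_\alpha\varphi}{h_\alpha}
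\end{equation}
satisfies
\begin{equation}\label{eq diff}
(R_\alpha\varphi)(\lambda)=\varphi(\lambda-\alpha)\quad\text{whenever }(\lambda,\alpha)=0.
\end{equation}

Write $r_\alpha$ for the odd reflection in an isotropic simple root $\alpha$. A \emph{path} is a sequence of roots $(\alpha_1,\dots,\alpha_k)$ such that $\alpha_1,\dots,\alpha_{k-1}$ are isotropic and $\alpha_i\in r_{\alpha_{i-1}}\cdots r_{\alpha_1}\Sigma$ for all $i$. We say that $\varphi$ is \emph{compatible} with this path if
\[
R_{\alpha_{i-1}}\cdots R_{\alpha_1}\varphi\in J_{\alpha_i},\qquad 1\le i\le k.
\]
Let $J(V)$ be the space of those $\varphi\in V^\h\otimes S(\h)$ that are compatible with all paths.

\begin{thm}\label{main}
The map $hc_\Sigma$ is an isomorphism $\ZZ(V)\xrightarrow{\sim}J(V)$.
\end{thm}

Only a few paths need to be checked. For the standard base of $\mathfrak{gl}(m|n)$ we obtain simply $J(V)=\bigcap_{\alpha\in\Sigma}J_\alpha$, and for $\osp(m|2n)$ one further path suffices (Example \ref{ex paths} and Proposition \ref{prop surj}).

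\subsection{Twisted invariants}\label{sec twisted intro}
Let $\chi$ be an automorphism of $\g$ that fixes $\g_\ev$ pointwise and acts on each odd root space $\g_\alpha$ by a scalar $\chi(\alpha)\ne1$. The parity automorphism is an example. Put
\[
\ad_\chi(x)u:=xu-(-1)^{\bar x\bar u}u\,\chi(x),\qquad x\in\g,\ u\in\UU\g,
\]
and let $\ZZ_\chi(V)$ be the space of invariants in $V\otimes\UU\g$ when $\g$ acts on $\UU\g$ by $\ad_\chi$. For $V=\C$ this is Gorelik's anticenter \cite{G1} when $\chi$ is the parity automorphism, and in general it is a component of Sherman's full ghost center \cite{Sh}.

Define $J_{\chi,\alpha}$ and $J_\chi(V)$ as above, with two changes. In \eqref{eq p}, determine $\epsilon$ by $(-1)^\epsilon=(-1)^n\chi(\alpha)$. In \eqref{eq R}, multiply the right side by $\chi(\alpha)$.

\begin{thm}\label{main twisted}
The map $hc_\Sigma$ is an isomorphism $\ZZ_\chi(V)\xrightarrow{\sim}J_\chi(V)$.
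\end{thm}

\subsection{The queer Lie superalgebra}
Let $\g=\mathfrak q(n)$ with $n\ge2$. Its Cartan subalgebra is $\h=\mathfrak q(1)^n$. We ask that $\h_\ev$ act semisimply on $V$, and define $\ZZ(V)$ and $HC_\Sigma$ as before. Each root $\alpha$ determines a subalgebra $\g(\alpha)=\h\oplus\g_\alpha\oplus\g_{-\alpha}\cong\mathfrak q(2)\times\mathfrak q(1)^{n-2}$.

\begin{thm}\label{main queer}
For $\g=\mathfrak q(n)$, the map $HC_\Sigma$ is an isomorphism
\[
\ZZ(V)\xrightarrow{\sim}\bigcap_{\alpha\in\Sigma}HC_\Sigma\big((V\otimes\UU\g(\alpha))^{\g(\alpha)}\big).
\]
\end{thm}

In this case we do not have closed formulas for the rank-one images. The periplectic superalgebras are not treated.

\subsection{Methods of proof}
As in \cite{KNV}, we obtain necessary conditions from subalgebras of rank one, and show that they are sufficient by passing to leading terms. A single base need not provide generators of $W$, so the conditions have to be carried through odd reflections. Reif, Sahi, Serganova and Sherman \cite{RSSS} use this technique for scalar invariants and ghost distributions, where a change of base only translates the polynomial, up to sign. With coefficients, the change of base is the rational operator $R_\alpha$. It is an odd counterpart of the operators of \cite{Z,EV}, and has the same shape as the isotropic factors of Tolstoy's extremal projector \cite{T}.

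Leading terms are controlled by a restriction theorem with coefficients, Theorem \ref{thm res}. We prove it by the classical method of extension across a set of codimension two, which needs no complete reducibility. One consequence is that the invariant vector fields on $D(2,1;a)$ are not generated by gradients of invariant polynomials (Example \ref{ex D}). For Theorem \ref{main twisted} we also use Gorelik's description of the twisted adjoint module as an induced module \cite{G1}.

\subsection{Outline of paper}
Section \ref{sec roots} collects what we need about roots and odd reflections. Section \ref{sec rank one} computes the images in rank one. The restriction theorem is proved in Section \ref{sec res}. Theorems \ref{main} and \ref{main queer} are deduced in Section \ref{sec inv}, and Theorem \ref{main twisted} in Section \ref{sec tw}.

\section{Root systems and odd reflections}\label{sec roots}

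The standard facts used in this section can be found in \cite{M2}.

\subsection{Conventions}
The superalgebra $\g$ is Kac--Moody or $\mathfrak q(n)$. Put $\ft:=\h_\ev$, so that $\Delta\subseteq\ft^*$, and $\ft=\h$ in the Kac--Moody case. Let $G_0$ be the simply connected complex Lie group with Lie algebra $\g_\ev$. It acts on $\g$ and on $V$. The normalizer $N$ of $\ft$ in $G_0$ satisfies $N/\exp\ft=W$.

For $\beta\in\Delta$, let $H_\beta\subseteq\ft^*$ be the set of $\lambda$ for which the pairing $\lambda([x,y])$ between $\g_\beta$ and $\g_{-\beta}$ is degenerate. In the Kac--Moody case $H_\beta$ is the hyperplane $(\lambda,\beta)=0$. For $\mathfrak q(n)$ and $\beta=\varepsilon_i-\varepsilon_j$ it is given by $\lambda_i^2=\lambda_j^2$. In both cases $H_\beta\cap H_\gamma$ has codimension two unless $\beta$ and $\gamma$ are proportional.

\subsection{Rank-one subalgebras}
For $\alpha\in\Delta$ put
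\[
\g(\alpha):=\h\oplus\bigoplus_{\beta\in\Delta\cap\C\alpha}\g_\beta .
\]
Let $\g$ be Kac--Moody and $\alpha/2\notin\Delta$. If $\alpha$ is non-isotropic, then $\g(\alpha)=\fs_\alpha\times\ker\alpha$. If $\alpha$ is isotropic, then $\g(\alpha)=\h\oplus\C e_\alpha\oplus\C f_\alpha$, and $e_\alpha,f_\alpha$ are odd with square zero in $\UU\g$.

\subsection{Complete sets of paths}
Let $\g$ be Kac--Moody. Bases correspond to the chambers cut out by the root hyperplanes in $(\mathbb R\Delta)^*$, and simple roots correspond to walls. In particular, each root $\alpha$ with $\alpha/2\notin\Delta$ lies in some base. Crossing the wall of an isotropic $\alpha\in\Sigma$ leads to $r_\alpha\Sigma$. We have
\begin{equation}\label{eq rho}
2(\rho_\Sigma,\alpha)=(\alpha,\alpha)\ \text{ for all }\alpha\in\Sigma,\qquad
\rho_{r_\alpha\Sigma}=\rho_\Sigma+\alpha\ \text{ for isotropic }\alpha\in\Sigma .
\end{equation}

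\begin{definition}\label{def complete}
For a set $\PP$ of paths, let $\Delta_\PP$ be the set of roots occurring in them. We call $\PP$ \emph{complete} if
\begin{enumerate}
\item the reflections in the non-isotropic roots of $\Delta_\PP$ generate $W$, and
\item every root is proportional to an element of $W\Delta_\PP$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma complete}
The set of all paths is complete.
\end{lemma}

\begin{proof}
Let $C^+$ be the open Weyl chamber of $\g_\ev$ that contains the chamber of $\Sigma$. Every non-isotropic root is proportional to an even root, so only hyperplanes of isotropic roots meet $C^+$. Since $C^+$ is convex, each chamber inside it is reached from $\Sigma$ by odd reflections. Thus every simple root of such a chamber ends some path.

Each wall of $C^+$ is a wall of one of these chambers, which gives (1). A generic point of any root hyperplane is $W$-conjugate to a point of the closure of $C^+$. That point lies on a wall of one of these chambers, which gives (2).
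\end{proof}

\begin{example}\label{ex paths}
For $\mathfrak{gl}(m|n)$ with its standard base, the paths of length one form a complete set. For $\osp(2m+1|2n)$ with $m,n\ge1$, take the base given by $\delta_1>\dots>\delta_n>\varepsilon_1>\dots>\varepsilon_m>0$. A complete set consists of the paths of length one together with
\[
(\delta_n-\varepsilon_1,\dots,\delta_n-\varepsilon_m,\delta_n).
\]
The same holds for $\osp(2m|2n)$ with the last entry replaced by $2\delta_n$.
\end{example}

\section{The Harish-Chandra projection in rank one}\label{sec rank one}

In this section $\Sigma$ is an arbitrary base, and $\chi$ is either the identity or as in Section \ref{sec twisted intro}. For $\chi=1$ the twisted definitions reduce to the untwisted ones. We write $\ZZ^\alpha_\chi(V)$ for the space of $\g(\alpha)$-invariants in $V\otimes\UU\g(\alpha)$, formed using $\ad_\chi$.

\subsection{Invariants as intertwining operators}
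A homogeneous element $z=\sum v_i\otimes u_i$ of $V\otimes\UU\g$ defines, for each $\g$-module $M$, a map
\[
z_M:M\to V\otimes M,\qquad z_M(m)=\sum v_i\otimes u_im.
\]
For $x\in\g$ we have
\begin{equation}\label{eq int}
(x\cdot z)_M(m)=x\,z_M(m)-(-1)^{\bar x\bar z}z_M(\chi(x)m).
\end{equation}
If $\g$ is Kac--Moody and $m$ has weight $\mu$ and is killed by $\n^+$, then
\begin{equation}\label{eq top}
z_M(m)\in HC_\Sigma(z)(\mu)\otimes m+V\otimes\n^-M.
\end{equation}
The same formulas hold for $\g(\alpha)$ in place of $\g$.

\subsection{Reduction to rank one}

\begin{lemma}\label{lemma reduction}
Let $\alpha\in\Sigma$ and $z\in\ZZ_\chi(V)$. There is $z'\in\ZZ^\alpha_\chi(V)$ with $HC_\Sigma(z)=HC_\Sigma(z')$. If $\g$ is Kac--Moody and $\alpha$ is isotropic, the same $z'$ satisfies $HC_{r_\alpha\Sigma}(z)=HC_{r_\alpha\Sigma}(z')$.
\end{lemma}

\begin{proof}
Let $\mathfrak u^\pm\subseteq\n^\pm$ be the sum of the root spaces not contained in $\g(\alpha)$. As $\alpha$ is simple, $\g(\alpha)$ normalizes $\mathfrak u^\pm$. Hence
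\[
\UU\g=\UU\g(\alpha)\oplus\big(\mathfrak u^-\UU\g+(\UU\g)\mathfrak u^+\big)
\]
as $\UU\g(\alpha)$-bimodules. Let $z'$ be the component of $z$ in $V\otimes\UU\g(\alpha)$. It is $\g(\alpha)$-invariant, and $HC_\Sigma$ kills $z-z'$. For isotropic $\alpha$, the base $r_\alpha\Sigma$ gives the same $\mathfrak u^\pm$, so $HC_{r_\alpha\Sigma}$ kills $z-z'$ too.
\end{proof}

For the rest of this section $\g$ is Kac--Moody.

\subsection{Non-isotropic roots}
For $\mathfrak{sl}(2)$ the following is the rank-one case of \cite{KNV}. The adjoint action of $\osp(1|2)$ was decomposed in \cite{P}, and the element $T$ below is the sCasimir of \cite{ABF}.

\begin{prop}\label{prop noniso}
If $\alpha\in\Sigma$ is non-isotropic, then $hc_\Sigma(\ZZ^\alpha_\chi(V))=J_{\chi,\alpha}$.
\end{prop}

\begin{proof}
We have $\ZZ^\alpha_\chi(V)=(V^{\ker\alpha}\otimes\UU\fs_\alpha)^{\fs_\alpha}\otimes S(\ker\alpha)$ and $S(\h)^{s_\alpha}=\C[t_\alpha^2]\otimes S(\ker\alpha)$. It therefore suffices to treat a simple $\fs_\alpha$-module $L$ of highest weight $n\alpha$. Its zero weight space is a line $\C v_0$, and we must show that $(L\otimes\UU\fs_\alpha)^{\fs_\alpha}$ has image $v_0\otimes p_{\alpha,n}\C[t_\alpha^2]$.

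Let $e\in\g_\alpha$ and $f\in\g_{-\alpha}$ be nonzero. The module $L$ is self-dual, and $\UU\fs_\alpha$ is a sum of finite-dimensional simple modules under $\ad_\chi$. So invariants correspond to vectors $w\in\UU\fs_\alpha$ of weight $n\alpha$ with $\ad_\chi(e)w=0$. Up to a nonzero constant, the coefficient of $v_0$ in the invariant attached to $w$ is $\ad_\chi(f)^nw$. Modulo $f\,\UU\fs_\alpha$ this is a nonzero multiple of $wf^n$. We therefore have to find all such $w$, and compute the scalar by which $wf^n$ acts on the highest weight vector $m$ of the Verma module of highest weight $\lambda-\rho_\Sigma$. Write $t=t_\alpha(\lambda)$.

Let $\alpha$ be even, and let $e,h,f$ be an $\mathfrak{sl}(2)$-triple. By \eqref{eq rho}, $hm=(t-1)m$. The Casimir element $\Omega=(h+1)^2+4fe$ acts by $t^2$, and $ef^jm=j(t-j)f^{j-1}m$. By the PBW theorem, an element of weight $n\alpha$ is uniquely of the form $e^nu(h,\Omega)$ with $u$ a polynomial. It commutes with $e$ exactly when $u$ does not involve $h$. The resulting scalar is $n!\,u(t^2)\prod_{j=1}^n(t-j)$, as required.

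Let $\alpha$ be odd. Then $\chi(\alpha)=\pm1$, because $2\alpha$ is an even root. Normalize so that $[e,f]=h$, $[h,e]=e$ and $[h,f]=-f$. By \eqref{eq rho}, $hm=\frac12(t-1)m$. Induction on $j$ gives $ef^jm=a_jf^{j-1}m$, where
\[
a_j=(t-j)/2\ \text{ for odd }j,\qquad a_j=-j/2\ \text{ for even }j.
\]
The element $T=2(ef-fe)+1$ anticommutes with $e$ and $f$, and acts on $f^jm$ by $(-1)^jt$. By the PBW theorem, an element of weight $n\alpha$ is uniquely of the form $w=e^nu(h,T)$, and
\[
\ad_\chi(e)w=e^{n+1}\big(u(h,T)-(-1)^n\chi(\alpha)\,u(h+1,-T)\big).
\]
If this vanishes, then $u(h+2,T)=u(h,T)$, so $u$ does not involve $h$. Thus $\ad_\chi(e)w=0$ if and only if $u\in T^\epsilon\C[T^2]$. The resulting scalar is $u((-1)^nt)\,a_1\cdots a_n$, as required.
\end{proof}

\subsection{Isotropic roots}

\begin{prop}\label{prop iso}
If $\alpha\in\Sigma$ is isotropic, then $hc_\Sigma(\ZZ^\alpha_\chi(V))=J_{\chi,\alpha}$. Moreover,
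\[
hc_{r_\alpha\Sigma}(z)=R_\alpha\,hc_\Sigma(z)\qquad\text{for all }z\in\ZZ^\alpha_\chi(V).
\]
\end{prop}

\begin{proof}
Let $\Pi V$ be $V$ with the opposite grading and the same operators. The map $v\otimes u\mapsto(-1)^{\bar u}v\otimes u$ identifies the invariants for $V$ and for $\Pi V$, and does not change their projections. So we may consider even elements only.

Write $e=e_\alpha$, $f=f_\alpha$ and $c=\chi(\alpha)$, so that $\chi(f)=c^{-1}f$. For $A=\sum v_i\otimes p_i$ in $V\otimes S(\h)$, put $A[u]:=\sum v_i\otimes up_i$. An even $\h$-invariant element of $V\otimes\UU\g(\alpha)$ is uniquely of the form
\[
z=A[1]+B[f]+C[e]+D[fe].
\]
Here $A$ and $D$ take even values of weight $0$, while $B$ and $C$ take odd values of weights $\alpha$ and $-\alpha$. Clearly $HC_\Sigma(z)=A$.

The Verma module $M$ over $\g(\alpha)$ of highest weight $\mu$ has basis $m,fm$, with $efm=(\mu,\alpha)m$. Hence
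\begin{align*}
z_M(m)&=A(\mu)\otimes m+B(\mu)\otimes fm,\\
z_M(fm)&=(\mu,\alpha)\,C(\mu-\alpha)\otimes m+\big(A(\mu-\alpha)+(\mu,\alpha)D(\mu-\alpha)\big)\otimes fm.
\end{align*}
The same computation shows that no nonzero element of $\UU\g(\alpha)$ kills all these modules. The twist of $M$ by $\chi$ is again a Verma module generated by $m$. So by \eqref{eq int}, $z$ is invariant if and only if
\[
e\,z_M(m)=0\quad\text{and}\quad z_M(fm)=c\,f\,z_M(m)\qquad\text{for all }\mu.
\]
The first equation says that $eA=h_\alpha B$ and $eB=0$. The latter follows from the former, since $e^2=0$. The second equation says that
\begin{align}
(\mu,\alpha)\,C(\mu-\alpha)&=c\,fA(\mu),\notag\\
A(\mu-\alpha)+(\mu,\alpha)D(\mu-\alpha)&=c\,(A+fB)(\mu).\label{eq D}
\end{align}
Given $A$, polynomial solutions $B,C,D$ exist exactly when $eA$ and $fA$ are divisible by $h_\alpha$ and $A(\mu-\alpha)=(R_\alpha A)(\mu)$ for $(\mu,\alpha)=0$. That is, they exist exactly when $A\in J_{\chi,\alpha}$. Since $(\rho_\Sigma,\alpha)=0$, translation by $\rho_\Sigma$ commutes with $R_\alpha$ and preserves $J_{\chi,\alpha}$. This proves the first claim.

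The vector $fm$ has weight $\mu-\alpha$ and is killed by $f$, and $eM\subseteq\C m$. Thus \eqref{eq top} and \eqref{eq D} give $HC_{r_\alpha\Sigma}(z)(\mu-\alpha)=(R_\alpha A)(\mu)$. Put $\mu=\lambda-\rho_\Sigma$ and use \eqref{eq rho} to obtain the second claim.
\end{proof}

\begin{cor}\label{cor contain}
We have $hc_\Sigma(\ZZ_\chi(V))\subseteq J_\chi(V)$.
\end{cor}

\begin{proof}
Let $z\in\ZZ_\chi(V)$, let $(\alpha_1,\dots,\alpha_k)$ be a path, and put $\Sigma_i=r_{\alpha_i}\cdots r_{\alpha_1}\Sigma$ for $0\le i<k$. Lemma \ref{lemma reduction} and Proposition \ref{prop iso} give $hc_{\Sigma_i}(z)=R_{\alpha_i}\cdots R_{\alpha_1}hc_\Sigma(z)$. This element lies in $J_{\chi,\alpha_{i+1}}$ by Lemma \ref{lemma reduction} and the two propositions, applied to the base $\Sigma_i$.
\end{proof}

\begin{example}
Let $V=\g$, identify $V^\h=\h$ with $\h^*$, and let $z$ be the Casimir tensor. Then $\varphi=hc_\Sigma(z)$ is given by $\varphi(\lambda)=\lambda-\rho_\Sigma$. For isotropic $\alpha\in\Sigma$ we find $f_\alpha e_\alpha\varphi(\lambda)=-(\lambda,\alpha)\alpha$. Hence $(R_\alpha\varphi)(\lambda)=\lambda-\rho_\Sigma-\alpha$, in agreement with both \eqref{eq diff} and \eqref{eq rho}.
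\end{example}

\section{Equivariant polynomial maps}\label{sec res}

Throughout this section $\chi=1$, and $\g$ is Kac--Moody or $\mathfrak q(n)$. The arguments also apply to the reductive Lie algebra $\g_\ev$, where they recover the restriction theorem of \cite{KNV}.

Let $\m$ be one of $\h$, $\g(\alpha)$, $\g$. We view
\[
\CC(\m):=(V\otimes S(\m))^\m
\]
as the space of equivariant polynomial maps from the superspace $\m^*$ to $V$. The root decomposition gives embeddings $\h^*\subseteq\g(\alpha)^*\subseteq\g^*$. Write $\Res$ for restriction to $\h^*$, and put
\[
I_\alpha:=\Res\CC(\g(\alpha))\subseteq\CC(\h).
\]
The space $I_\alpha$ is graded and depends only on the line $\C\alpha$. An element of $N$ lifting $w\in W$ carries $I_\alpha$ to $I_{w\alpha}$. The connected group of $\g(\alpha)_\ev$ fixes $\CC(\g(\alpha))$. Hence, if $\alpha$ is proportional to an even root, the lifts of $s_\alpha$ fix $I_\alpha$ pointwise.

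\subsection{Transversal slices}
A \emph{holomorphic map} $\m^*\to V$ over an open set $O\subseteq\m_\ev^*$ is an element of $V\otimes\operatorname{Hol}(O)\otimes\Lambda(\m_\od)$. The superalgebra $\m$ acts on such maps by differential operators, so we may speak of invariant germs. Identities between maps of supermanifolds are written below in terms of points with values in Grassmann algebras.

\begin{lemma}\label{lemma slice}
Let $\m'\subseteq\m$ be two of the algebras $\h,\g(\alpha),\g$, and let $\fr$ be the sum of the root spaces of $\m$ not contained in $\m'$. Suppose that $\lambda\in(\m'_\ev)^*$ and that the form $\lambda([\cdot,\cdot])$ is nondegenerate on $\fr$. Then restriction is a bijection from germs at $\lambda$ of $\m$-invariant holomorphic maps $\m^*\to V$ to germs at $\lambda$ of $\m'$-invariant holomorphic maps $(\m')^*\to V$.
\end{lemma}

\begin{proof}
Since $[\m',\fr]\subseteq\fr$, the hypothesis says that the map
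\[
\fr\times(\m')^*\to\m^*,\qquad(y,x)\mapsto e^y\cdot x,
\]
has invertible differential at $(0,\lambda)$. By the inverse function theorem it is a local isomorphism of complex supermanifolds. An invariant germ $F$ satisfies
\begin{equation}\label{eq slice}
F(e^y\cdot x)=e^y\,F(x),
\end{equation}
so it is determined by its restriction.

Conversely, extend an invariant germ on $(\m')^*$ by \eqref{eq slice}. Let $g$ be close to $1$ in the local supergroup of $\m$. As $\m=\fr\oplus\m'$, we can write $ge^y=e^{y'}k$, with $y'\in\fr$ and $k$ in the local supergroup of $\m'$. Then $F(ge^y\cdot x)=e^{y'}kF(x)=gF(e^y\cdot x)$, so the extension is invariant.
\end{proof}

\subsection{The restriction theorem}

\begin{thm}\label{thm res}
The map $\Res$ is injective on $\CC(\g)$ and on each $\CC(\g(\alpha))$. Moreover,
\[
\Res\CC(\g)=\{\varphi\in\CC(\h):\varphi\in I_\alpha\text{ for all }\alpha\in\Delta\}.
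\]
\end{thm}

\begin{proof}
Let $\ft^\circ\subseteq\ft^*$ be the complement of all the $H_\beta$. Lemma \ref{lemma slice} applies with $\m'=\h$ at each point of $\ft^\circ$, and this gives injectivity. The inclusion $\subseteq$ is clear.

Let $\varphi\in\CC(\h)$ be homogeneous of degree $d$, and suppose that $\varphi=\Res F_\alpha$ with $F_\alpha\in\CC(\g(\alpha))$ for each $\alpha$. Then $\varphi$ is $N$-invariant. We identify $\g_\ev^*$ with $\g_\ev$ by an invariant form, and extend $\varphi$ in three steps.

\emph{Step 1: the dense open set $O:=G_0\cdot\ft^\circ$.} For $\lambda\in\ft^\circ$, let $F_\lambda$ be the $\g$-invariant germ at $\lambda$ that extends $\varphi$. By uniqueness, $nF_\lambda=F_{n\lambda}$ for $n\in N$. An element of $G_0$ that takes one point of $\ft^\circ$ to another lies in $N$, because both points have centralizer $\ft$. So the germ $gF_\lambda$ depends only on the point $g\lambda\in O$.

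A representative of $F_\lambda$ has germ $F_{\lambda'}$ at every nearby $\lambda'\in\ft^\circ$, by uniqueness. By invariance, it then has germ $gF_{\lambda'}$ at $g\lambda'$ for $g$ near $1$. These points fill a neighborhood of $\lambda$. Hence the germs glue to a holomorphic map $F$ over $O$, which is invariant under $\g$ and $G_0$.

\emph{Step 2: codimension one.} Fix $\alpha$. Every point of $O\cap\g(\alpha)_\ev^*$ is semisimple, so the connected group of $\g(\alpha)_\ev$ conjugates it into $O\cap\ft^*=\ft^\circ$. Uniqueness in Lemma \ref{lemma slice}, for $\h\subseteq\g(\alpha)$, shows that $F$ restricts to $F_\alpha$ over $O\cap\g(\alpha)^*_\ev$.

Let $\mu\in\g_\ev^*$ have semisimple part $\lambda\in\ft^*$, and suppose that $\lambda\notin H_\beta$ for all roots $\beta\notin\C\alpha$. The centralizer of $\lambda$ in $\g_\ev$ is contained in $\g(\alpha)_\ev$. Therefore $\mu\in\g(\alpha)^*_\ev$, and $\lambda$ lies in the closure of the orbit of $\mu$ under the connected group of $\g(\alpha)_\ev$. The hypothesis of Lemma \ref{lemma slice} for $\g(\alpha)\subseteq\g$ holds at $\lambda$. It is an open condition and is invariant under this group, so it holds at $\mu$.

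Thus $F_\alpha$ extends to a $\g$-invariant germ at $\mu$. By \eqref{eq slice} this germ agrees with $F$ over $O$. So $F$ extends holomorphically across $\mu$, and hence across every $G_0$-conjugate of $\mu$.

\emph{Step 3: codimension two.} Under the quotient map $\g_\ev^*\to\ft^*/W$, the remaining points lie over the image of the sets $H_\beta\cap H_\gamma$ with $\beta,\gamma$ not proportional. The fibers of this map all have the same dimension \cite{Ko}. So these points lie in a subvariety of codimension at least two. By Hartogs' theorem, $F$ extends over all of $\g_\ev^*$.

For $s\in\C^\times$, the map $x\mapsto s^{-d}F(sx)$ is also an invariant extension of $\varphi$, so it equals $F$. An entire homogeneous map is polynomial. Thus $F\in\CC(\g)$ and $\Res F=\varphi$.
\end{proof}

\subsection{Leading terms}
Give enveloping algebras the PBW filtration. For a nonzero $\varphi\in V\otimes\UU\h$, let $\bar\varphi\in V\otimes S(\h)$ be its leading term. It is unaffected by the shift from $HC_\Sigma$ to $hc_\Sigma$.

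\begin{lemma}\label{lemma leading}
Let $\m$ be $\g$ or $\g(\alpha)$. Then $HC_\Sigma$ is injective on $(V\otimes\UU\m)^\m$. The leading terms of the nonzero elements of its image are exactly the nonzero homogeneous elements of $\Res\CC(\m)$.
\end{lemma}

\begin{proof}
Let $z\ne0$ be an invariant of degree $d$, with symbol $F\in\CC(\m)$. By the PBW theorem, $HC_\Sigma(z)$ has degree at most $d$, and its symbol in degree $d$ is $\Res F$. This is nonzero by Theorem \ref{thm res}. Symmetrization $S(\m)\to\UU\m$ is a map of $\m$-modules, so every nonzero homogeneous $F\in\CC(\m)$ is the symbol of an invariant.
\end{proof}

\subsection{Explicit conditions}
Write $\partial_\alpha$ for the derivative on $\h^*$ in the direction $\alpha$.

\begin{prop}\label{prop I}
Let $\g$ be Kac--Moody, and let $\alpha$ be a root with $\alpha/2\notin\Delta$.
\begin{enumerate}
\item If $\alpha$ is non-isotropic, then $I_\alpha=\bigoplus_nV_{\alpha,n}\otimes h_\alpha^{\deg p_{\alpha,n}}S(\h)^{s_\alpha}$.
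\item If $\alpha$ is isotropic, then $\varphi\in V^\h\otimes S(\h)$ lies in $I_\alpha$ if and only if $h_\alpha$ divides each of
\[
e_\alpha\varphi,\qquad f_\alpha\varphi,\qquad\partial_\alpha\varphi+\frac{f_\alpha e_\alpha\varphi}{h_\alpha}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{prop noniso} and Lemma \ref{lemma leading}, using a base that contains $\alpha$.

For (2), proceed as in Proposition \ref{prop iso}, and write an even $\h$-invariant element of $V\otimes S(\g(\alpha))$ as $A+Bf+Ce+Dfe$. Invariance under $e$ and $f$ amounts to
\[
eA=h_\alpha B,\qquad fA=h_\alpha C,\qquad\partial_\alpha A+fB=h_\alpha D,
\]
together with
\[
eB=fC=0,\qquad eC+h_\alpha D=\partial_\alpha A,\qquad eD=\partial_\alpha B,\qquad fD=\partial_\alpha C.
\]
The second line follows from the first, because $e^2=f^2=0$, $\partial_\alpha h_\alpha=0$, and $ef=-fe$ on the weight spaces of $V$ with weights in $\mathbb Z\alpha$. The first line can be solved for $B,C,D$ exactly under the stated conditions on $A$.
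\end{proof}

\begin{example}\label{ex D}
For $V=\g$, the space $\CC(\g)$ consists of the invariant polynomial vector fields. By Theorem \ref{thm res} and Proposition \ref{prop I}, their restrictions are the $W$-equivariant vector fields $\varphi$ on $\h^*$ with the following property. For each isotropic root $\alpha$, the quotient $y_\alpha=(\varphi,\alpha)/h_\alpha$ is a polynomial, and
\begin{equation}\label{eq fields}
\partial_\alpha\varphi=y_\alpha\,\alpha\quad\text{on }H_\alpha.
\end{equation}
For a reductive Lie algebra, the invariant vector fields are generated over the invariant polynomials by the gradients of those polynomials \cite{Ko}. We show that this fails for $D(2,1;a)$, in degree $7$.

Choose coordinates $x_1,x_2,x_3$ on $\h^*$ in which $W$ acts by sign changes and the isotropic hyperplanes are $x_1\pm x_2\pm x_3=0$. Let $P$ be the product of these four linear forms, and put $\Omega(\lambda)=(\lambda,\lambda)$. By the case $V=\C$, an invariant polynomial is a polynomial in the $x_i^2$ whose restriction to $H_\alpha$ is constant in the direction $\alpha$. So the ring of invariants is $\C[\Omega]+P\,\C[x_1^2,x_2^2,x_3^2]$.

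The invariants of degree $8$ give $7$ independent gradients. Modulo gradients we have $u\nabla v\equiv-v\nabla u$, so all other products $u\nabla v$ of degree $7$ are spanned by the three fields $Px_i^2\nabla\Omega$. Hence the submodule generated by gradients has dimension at most $10$ in degree $7$.

On the other hand, the $W$-equivariant cubic vector fields $\theta$ form a space of dimension $9$. Tangency to $H_\alpha$ is the vanishing of a binary cubic, so at least $5$ independent fields $\theta$ are tangent to all isotropic hyperplanes. For these, $P\theta$ satisfies \eqref{eq fields} and vanishes on $H_\alpha$. Further, on $H_\alpha$ we have $\nabla\Omega^4=8\Omega^3\lambda$ and $\nabla(Pu)=u\,(P/h_\alpha)\,\alpha$. As $u$ runs over the $W$-invariant quartics, these restrictions span a space of dimension $1+5$. Hence the invariant vector fields of degree $7$ form a space of dimension at least $11$.
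\end{example}

\section{Invariants and their Harish-Chandra image}\label{sec inv}

Injectivity in Theorems \ref{main} and \ref{main queer} was proved in Lemma \ref{lemma leading}. We now determine the images.

\subsection{The Kac--Moody case}
For a set $\PP$ of paths, let $J_\PP(V)$ be the vector space of all $\varphi\in V^\h\otimes S(\h)$ that are compatible with the paths in $\PP$. By Lemma \ref{lemma complete}, the next statement implies Theorem \ref{main}.

\begin{prop}\label{prop surj}
If $\PP$ is complete, then $hc_\Sigma(\ZZ(V))=J_\PP(V)$.
\end{prop}

\begin{proof}
The image is contained in $J_\PP(V)$ by Corollary \ref{cor contain}. For the converse, let $\varphi\in J_\PP(V)$ be nonzero, and argue by induction on its degree.

The second summand in \eqref{eq R} has smaller degree than the first. So along each path in $\PP$, all the polynomials $R_{\alpha_{i-1}}\cdots R_{\alpha_1}\varphi$ have leading term $\bar\varphi$. Propositions \ref{prop noniso} and \ref{prop iso}, together with Lemma \ref{lemma leading}, give $\bar\varphi\in I_\alpha$ for all $\alpha\in\Delta_\PP$.

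By Definition \ref{def complete}(1), $\bar\varphi$ is $N$-invariant. By Definition \ref{def complete}(2), it therefore lies in $I_\alpha$ for every root $\alpha$. Theorem \ref{thm res} and Lemma \ref{lemma leading} now provide $z\in\ZZ(V)$ such that $hc_\Sigma(z)$ has leading term $\bar\varphi$. The difference $\varphi-hc_\Sigma(z)$ lies in $J_\PP(V)$ and is zero or of smaller degree, so it lies in the image.
\end{proof}

\begin{remark}
All the constructions commute with increasing unions of modules $V$. Suppose that $\g$ is contained in a finite-dimensional Lie superalgebra $\mathfrak a=\g\oplus\mathfrak p$, where $\mathfrak p$ is $\g$-stable and $\h$ acts semisimply on it. Then $\UU\mathfrak a\cong S(\mathfrak p)\otimes\UU\g$ as $\g$-modules. So Theorem \ref{main} identifies the centralizer $(\UU\mathfrak a)^\g$, as a vector space, with $J(S(\mathfrak p))$.
\end{remark}

\subsection{The queer case}

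\begin{proof}[Proof of Theorem \ref{main queer}]
The image is contained in the intersection by Lemma \ref{lemma reduction}. Let $\varphi\ne0$ lie in the intersection. By Lemma \ref{lemma leading}, $\bar\varphi\in I_\alpha$ for all $\alpha\in\Sigma$. The simple reflections generate $W=S_n$, so $\bar\varphi$ is $N$-invariant. All roots are $W$-conjugate, so $\bar\varphi\in I_\alpha$ for all $\alpha\in\Delta$. By Theorem \ref{thm res} and Lemma \ref{lemma leading}, some element of $HC_\Sigma(\ZZ(V))$ has leading term $\bar\varphi$. Subtract it from $\varphi$ and use induction on the degree.
\end{proof}

\section{Twisted invariants and their Harish-Chandra image}\label{sec tw}

Let $\g$ be Kac--Moody, and let $\chi$ be as in Section \ref{sec twisted intro}. By Corollary \ref{cor contain}, $hc_\Sigma$ maps $\ZZ_\chi(V)$ into $J_\chi(V)$. We prove that it is injective and then compare dimensions in each degree.

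Let $r$ be the number of positive odd roots, and let $P\in S(\h)$ be the product of the $h_\beta$ over these roots. For $d\in\mathbb Z$ put
\[
b_d:=\dim\CC(\g_\ev)_{\le d}=\dim\big(V\otimes(\UU\g_\ev)_{\le d}\big)^{\g_\ev}.
\]

\subsection{Injectivity}

\begin{lemma}\label{lemma tw inj}
The map $hc_\Sigma$ is injective on $\ZZ_\chi(V)$.
\end{lemma}

\begin{proof}
If the Verma module $M(\mu)$ over $\g$ has a singular vector of weight $\mu-\gamma$, then the Casimir element gives $2(\mu+\rho_\Sigma,\gamma)=(\gamma,\gamma)$. So $M(\mu)$ is simple for all $\mu$ outside a countable union of hyperplanes.

Let $K$ be the intersection of the annihilators of the simple Verma modules. We claim that $K=0$. Otherwise $K$ contains a nonzero finite-dimensional submodule $E$ for the ordinary adjoint action. The canonical element of $E^*\otimes E$ is then a nonzero element of $\ZZ(E^*)$. By \eqref{eq top}, its projection vanishes on a Zariski dense set. This contradicts Lemma \ref{lemma leading}.

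Now let $z\in\ZZ_\chi(V)$ be homogeneous with $hc_\Sigma(z)=0$. Let $M=M(\mu)$ be simple, with highest weight vector $m$. By \eqref{eq int}, the vector $z_M(m)$ is killed by $\n^+$. Suppose that it is nonzero, and take a maximal weight $\nu$ such that its component in $V\otimes M_\nu$ is nonzero. This component is killed by $1\otimes\n^+$, so $\nu=\mu$ because $M$ is simple. That contradicts \eqref{eq top}. Thus $z_M(m)=0$, and $z_M=0$ by \eqref{eq int}. It follows that $z\in V\otimes K=0$.
\end{proof}

\subsection{A lower bound for the image}
The induced module in the next proof is that of \cite{G1}; see also \cite{Sh}.

\begin{lemma}\label{lemma lower}
The elements of degree at most $d+r$ in $hc_\Sigma(\ZZ_\chi(V))$ form a space of dimension at least $b_d$.
\end{lemma}

\begin{proof}
Consider the map of $\g$-modules
\[
\Ind_{\g_\ev}^{\g}\UU\g_\ev\to(\UU\g,\ad_\chi),\qquad u\otimes w\mapsto\ad_\chi(u)w.
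\]
For odd $\xi$, the operator $\ad_\chi(\xi)$ acts on PBW symbols as multiplication by $\xi-\chi(\xi)$. Since $1-\chi$ is invertible on $\g_\od$, the map is an isomorphism.

Let $E_d\subseteq\UU\g$ be the image of $\Ind_{\g_\ev}^\g(\UU\g_\ev)_{\le d}$. The algebra $\g_\ev$ acts trivially on the top exterior power of $\g_\od$. Hence induction and coinduction from $\g_\ev$ to $\g$ agree, up to parity \cite{BF,G1}. Frobenius reciprocity gives $\dim(V\otimes E_d)^\g=b_d$.

Filter $\UU\g$ by giving even generators degree $1$ and odd generators degree $1/2$. The space $E_d$ is spanned by the elements $\ad_\chi(\xi_1)\cdots\ad_\chi(\xi_k)w$ with $\xi_i$ odd, $k\le2r$ and $w\in(\UU\g_\ev)_{\le d}$. These have degree at most $d+r$. Rewriting a product in PBW order does not raise this degree. So $hc_\Sigma$ maps $(V\otimes E_d)^\g$ to polynomials of degree at most $d+r$, and it does so injectively by Lemma \ref{lemma tw inj}.
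\end{proof}

\subsection{An upper bound for $J_\chi(V)$}

\begin{lemma}\label{lemma upper}
If $\varphi\in J_\chi(V)$ is nonzero, then $\bar\varphi\in P\cdot\Res\CC(\g_\ev)$.
\end{lemma}

\begin{proof}
For an even root $\beta$, let $I^0_\beta$ be the rank-one image for the Lie algebra $\g_\ev$. The $\mathfrak{sl}(2)$ case of Proposition \ref{prop I} gives
\[
I^0_\beta=\bigoplus_kV_{\beta,k}\otimes h_\beta^k\,S(\h)^{s_\beta},
\]
where $V_{\beta,k}$ is defined by the copy of $\mathfrak{sl}(2)$ attached to $\beta$. The elements of $I^0_\beta$ are fixed by $s_\beta$.

Put $\psi:=\bar\varphi/P$. This is a rational map with at most simple poles, which lie on the hyperplanes of the odd roots. Each twisted operator $R_\gamma$ multiplies leading terms by the nonzero scalar $\chi(\gamma)$. So if $\alpha$ occurs in a path, then $\bar\varphi$ is the leading term of an element of $J_{\chi,\alpha}$. We consider two cases for such an $\alpha$.

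Let $\alpha$ be isotropic. The top degree part of \eqref{eq diff} reads $\chi(\alpha)\bar\varphi=\bar\varphi$ on $H_\alpha$. Hence $h_\alpha$ divides $\bar\varphi$, and $\psi$ has no pole along $H_\alpha$.

Let $\alpha$ be non-isotropic. If $\alpha$ is even, put $\beta=\alpha$ and $j=0$. If $\alpha$ is odd, put $\beta=2\alpha$ and $j=1$. We claim that $\bar\varphi\in h_\alpha^jI^0_\beta$. For even $\alpha$ this is clear. For odd $\alpha$ we have $V_{\beta,k}=V_{\alpha,2k}\oplus V_{\alpha,2k+1}$. Since $\chi(\alpha)=-1$, both $p_{\alpha,2k}$ and $p_{\alpha,2k+1}$ have degree $k+1$, and the claim follows.

Up to sign, $P$ does not depend on the base. In a base containing $\alpha$, the reflection $s_\alpha$ permutes the positive odd roots other than $\alpha$. So $P=h_\alpha^jP'$, where $P'$ is $s_\alpha$-invariant and prime to $h_\alpha$. Therefore
\begin{equation}\label{eq psi}
P'\psi\in I^0_\beta.
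\end{equation}
In particular, $\psi$ is fixed by $s_\alpha$ and has no pole along $H_\alpha$.

By Lemma \ref{lemma complete}, $\psi$ is $W$-invariant and has no poles at all. As $\psi$ is a polynomial, \eqref{eq psi} implies that $\psi\in I^0_\beta$. By $W$-invariance and Lemma \ref{lemma complete}, this holds for every even root $\beta$. Theorem \ref{thm res} for $\g_\ev$ gives $\psi\in\Res\CC(\g_\ev)$.
\end{proof}

\subsection{Bijectivity}

\begin{proof}[Proof of Theorem \ref{main twisted}]
By Lemma \ref{lemma upper}, the elements of degree at most $d+r$ in $J_\chi(V)$ form a space of dimension at most $b_d$. By Corollary \ref{cor contain} and Lemma \ref{lemma lower}, they all lie in $hc_\Sigma(\ZZ_\chi(V))$. Since $d$ is arbitrary, $hc_\Sigma$ is onto $J_\chi(V)$. It is injective by Lemma \ref{lemma tw inj}.
\end{proof}

\begin{thebibliography}{RSSS}
\bibitem[A]{A} A.~Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups \textbf{17} (2012).
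\bibitem[ABF]{ABF} D.~Arnaudon, M.~Bauer and L.~Frappat, \emph{On Casimir's ghost}, Comm. Math. Phys. \textbf{187} (1997).
\bibitem[Ba]{Ba} M.~Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, Represent. Theory \textbf{15} (2011).
\bibitem[BF]{BF} A.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{335} (1993).
\bibitem[Br]{Br} A.~Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. \textbf{6} (1995).
\bibitem[EV]{EV} P.~Etingof and A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002).
\bibitem[G1]{G1} M.~Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier \textbf{50} (2000).
\bibitem[G2]{G2} M.~Gorelik, \emph{Strongly typical representations of the basic classical Lie superalgebras}, J. Amer. Math. Soc. \textbf{15} (2002).
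\bibitem[G3]{G3} M.~Gorelik, \emph{The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. \textbf{11} (2004).
\bibitem[GL]{GL} M.~Gorelik and E.~Lanzmann, \emph{The annihilation theorem for the completely reducible Lie superalgebras}, Invent. Math. \textbf{137} (1999).
\bibitem[J]{J} A.~Joseph, \emph{Analogue Zhelobenko invariants, Bernstein--Gelfand--Gelfand operators and the Kostant Clifford algebra conjecture}, Transform. Groups \textbf{17} (2012).
\bibitem[K]{K} V.~Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. USA \textbf{81} (1984).
\bibitem[KN]{KN} S.~Khoroshkin and M.~Nazarov, \emph{Mickelsson algebras and representations of Yangians}, Trans. Amer. Math. Soc. \textbf{364} (2012).
\bibitem[KNV]{KNV} S.~Khoroshkin, M.~Nazarov and E.~Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. \textbf{226} (2011).
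\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).
\bibitem[M1]{M1} I.~Musson, \emph{On the center of the enveloping algebra of a classical simple Lie superalgebra}, J. Algebra \textbf{193} (1997).
\bibitem[M2]{M2} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.
\bibitem[P]{P} G.~Pinczon, \emph{The enveloping algebra of the Lie superalgebra $\mathfrak{osp}(1,2)$}, J. Algebra \textbf{132} (1990).
\bibitem[RSSS]{RSSS} S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv preprint, 2026.
\bibitem[S]{S} A.~Sergeev, \emph{The invariant polynomials on simple Lie superalgebras}, Represent. Theory \textbf{3} (1999).
\bibitem[Sh]{Sh} A.~Sherman, \emph{Ghost distributions on supersymmetric spaces I: Koszul induced superspaces, branching, and the full ghost centre}, Transform. Groups.
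\bibitem[T]{T} V.~Tolstoy, \emph{Extremal projections for contragredient Lie algebras and superalgebras of finite growth}, Russian Math. Surveys \textbf{44} (1989).
\bibitem[Z]{Z} D.~Zhelobenko, \emph{Extremal cocycles of Weyl groups}, Funct. Anal. Appl. \textbf{21} (1987).
\end{thebibliography}

\end{document}
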